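\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}

\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Bohr-Sommerfeld rule for non-integrable dark solitons from conservation of
energy and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the decay of a wide pulse, described by two wave variables, into dark
solitons of the generalized nonlinear Schr\"odinger equation. We prove that exactly one
quantization rule of the Bohr-Sommerfeld form gives the solitons the energy and momentum
of the pulse. Its action is an exact invariant of the dispersionless flow, so neither a
compatibility condition nor an expansion in large wave numbers is needed, and no analytic
continuation of the dispersion law is used. For the Kerr nonlinearity we recover the
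quasiclassical Zakharov-Shabat spectrum. For the quintic one we reduce the rule to a
single convolution equation and prove that the density of solitons is positive at any
depth of the pulse. For all non-Kerr powers, the known simple-wave rule contradicts the
conservation laws at relative second order in the depth. At the same order, no rule of
this form can reproduce the energy, the momentum and the modulation-theory number of
solitons together.
\end{abstract}

\maketitle

\begin{quotation}
A broad dip in a condensate or in a light beam breaks up into many dark solitons. For an
integrable equation their velocities follow from a Bohr-Sommerfeld rule. Similar rules
have been proposed for non-integrable equations, but they rest on approximations made
for small linear waves. Here we ask only that the solitons carry away the energy and the
momentum of the dip, whatever the background on which it is placed. This requirement
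fixes the rule completely. The resulting action is preserved by the smooth flow, and it
drops by one quantum when a soliton is emitted.
\end{quotation}

\section{Introduction}

The number of solitons produced by a smooth pulse grows in proportion to its width. For
a wide pulse one therefore looks for the distribution of their velocities. For the
Korteweg-de Vries (KdV) equation it was found by Karpman~\cite{karpman} from the
quasiclassical spectrum of the Schr\"odinger operator. For the cubic nonlinear
Schr\"odinger (NLS) equation it was found in Refs.~\cite{jlm,kku} from the
Zakharov-Shabat problem. No spectral problem is available for the generalized NLS equation
\begin{equation}\label{nls}
 i\psi_t+\tfrac12\psi_{xx}-f(|\psi|^2)\psi=0
\end{equation}
with a general function $f$.

El, Grimshaw and Smyth (EGS)~\cite{egs} obtained a non-integrable analogue of Karpman's
formula for simple-wave pulses. They used El's analysis~\cite{el} of the edges of a
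dispersive shock wave. Their method has been compared with simulations and with
experiments~\cite{egs,maiden}. Kamchatnov~\cite{k23} extended it to pulses described by
two variables, the density $\rho$ and the flow velocity $u$. His rule, reviewed in
Ref.~\cite{k25}, has the form
\begin{equation}\label{bs}
 \int K(\rho_0(x),u_0(x);q_n)\,dx=2\pi n,\qquad V_n=V(q_n),
\end{equation}
where $V_n$ is the velocity of the $n$th soliton. He took for $K$ the wave number $k$ of
linear waves, and determined it from the requirement that the dispersionless flow
preserve the Poincar\'e-Cartan integral.

This construction contains two approximations. First, the equations for $k(\rho,u)$ are
compatible only for the Kerr nonlinearity, and otherwise they are truncated at large $k$.
Second, $V(q)$ is obtained by continuing $k$ to imaginary values. The exact equations for
a soliton on a slowly varying flow are known from the quasiparticle
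picture~\cite{kp,ik} and from the soliton limit of the Whitham equations~\cite{bmr}.
Congy \emph{et al.}~\cite{congy} used this limit to show, for shallow water waves, that
the continuation is only approximate. These works describe the motion of a given soliton.
They do not say how many solitons of each kind a pulse produces.

In this paper both $K$ and $V$ in Eq.~(\ref{bs}) are treated as unknown. Conservation
laws were used long ago to find the amplitudes of KdV solitons~\cite{karpman-book}, and
there infinitely many such laws are at hand. We use only two, but we impose them on all
backgrounds. For the class of pulses and rules defined in Sec.~\ref{sec:form} we prove
the following.

(A) \emph{There is one and only one rule (\ref{bs}) whose solitons have the same total
energy and momentum as the pulse.} We call it the conservative rule. It is given by
Eqs.~(\ref{ode}), (\ref{goursat}) and (\ref{abel}).

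(B) \emph{Its action $\int K\,dx$ is exactly preserved, at every level $q$, by smooth
dispersionless flows in which both Riemann invariants vary.} Thus the invariance, which
in Ref.~\cite{k23} is exact only in the Kerr case, holds for non-integrable equations
as well.

(C) \emph{The action transferred from a simple wave to one growing soliton equals
$2\pi$,} in the sense of the identity (\ref{quantum}).

We then apply the rule to power nonlinearities and show that the earlier rules cannot be
exact for Eq.~(\ref{nls}). We do not prove that solutions of Eq.~(\ref{nls}) follow the
conservative rule. What (A) gives is that no other rule of this form can describe a
complete decay into solitons. The limit on the accuracy of all such rules is discussed in
Sec.~\ref{sec:int}.

\section{Dark solitons and the form of the quantization rule}\label{sec:form}

With $\psi=\sqrt\rho\exp(i\int u\,dx)$, the dispersionless limit of Eq.~(\ref{nls}) is
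\begin{equation}\label{euler}
 \rho_t+(\rho u)_x=0,\qquad u_t+uu_x+f'(\rho)\rho_x=0 .
\end{equation}
Its sound velocity is $c=\sqrt{\rho f'}$. The Riemann invariants
$r_\pm=u/2\pm\frac12\int_0^\rho c\,d\rho/\rho$ are carried with the velocities
$v_\pm=u\pm c$. We assume that $f$ is smooth on $[0,\infty)$, and that $f'>0$ and
$(\rho c)'>0$ for $\rho>0$. We write $F\doteq z^\alpha$ if $F/z^\alpha$ is a smooth
function of all its variables and is positive at $z=0$.

\subsection{Energy and momentum of a soliton}

Let a soliton move with velocity $u+w$ on the background $(\rho,u)$. Its density
$\varrho$ and flow velocity $\upsilon$ obey the standard equations
\begin{equation}
 \upsilon-u=-w\frac{\rho-\varrho}{\varrho},\qquad
 \varrho_x^2=4(\rho-\varrho)^2(A-w^2),
\end{equation}
where
\[
 A=\frac{2\varrho W}{(\rho-\varrho)^2},\qquad
 W(\varrho,\rho)=\int_\rho^\varrho[f(z)-f(\rho)]\,dz .
\]
Taylor's formula for $W/\varrho$ in the variable $1/\varrho$ gives
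$A=2\rho^{-2}\int_0^1(1-t)z^2c^2(z)\,dt$ with $1/z=(1-t)/\rho+t/\varrho$. Hence
$A_\varrho>0$, and $A$ grows from $0$ to $c^2$ on $0\le\varrho\le\rho$. So a soliton
exists for each $|w|<c$. Its minimal density $\varrho_m$ is the root of $A=w^2$, and
\begin{equation}\label{av}
 \int F(\varrho)\,dx=\int_{\varrho_m}^{\rho}
 \frac{F\,d\varrho}{(\rho-\varrho)\sqrt{A-w^2}} .
\end{equation}
In the frame of the background, its energy, its mass deficit and (for $w>0$) its momentum
$\int(\varrho-\rho)(\upsilon-u)dx$ are
\[
 \eps=\int2W dx,\quad M=\int(\rho-\varrho)dx,\quad
 P=w\!\int\frac{(\rho-\varrho)^2}{\varrho}dx .
\]
Taking $A$ as the integration variable in Eq.~(\ref{av}), we see that $\eps$ and $M$ are
positive smooth functions of $\rho$ and $w^2$, and that
\begin{equation}\label{orders}
 \eps,\,P\doteq(c-w)^{3/2},\qquad M\doteq(c-w)^{1/2}.
\end{equation}
Equation~(\ref{av}) also gives
\[
 \eps-wP=\int_{\varrho_m}^{\rho}
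 \sqrt{2\varrho W-w^2(\rho-\varrho)^2}\;\frac{d\varrho}{\varrho}.
\]
The derivatives of this integral in $w$ and $\rho$ are $-P$ and
$[(c^2-w^2)M-wP]/\rho$. With $\theta=P/\rho$ this means that
\begin{equation}\label{first}
 d\eps=\rho w\,d\theta+(c^2-w^2)M\,\frac{d\rho}{\rho}.
\end{equation}

As $w\to+0$ we have $\theta\to\pi$. We continue the momentum to $w<0$ by
$\theta(-w)=2\pi-\theta(w)$. This branch differs from the integral by $2\pi\rho$, the
usual ambiguity at a phase slip. It satisfies Eq.~(\ref{first}), and it is smooth because
$\theta_w=\eps_w/(\rho w)$.

Our last assumption is the stability criterion $\theta_w<0$ for dark
solitons~\cite{barashenkov,lin}. It holds for all $w$ for the cubic and quintic equations
(Sec.~\ref{sec:ex}). By Eq.~(\ref{orders}) it always holds for $w$ close to $c$.

\subsection{Rules of the Bohr-Sommerfeld form}

Fix any closed rectangle $\cR$ in the plane $(r_+,r_-)$ on which $\rho>0$. All states
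below belong to $\cR$. Let $R=(R_+,R_-)$ be the background, with parameters
$\rho_R,u_R,c_R$. We consider smooth localized dips $r(x/L)$, $L\gg1$, that is, pulses
with
\begin{equation}\label{dip}
 r_+\le R_+,\qquad r_-\ge R_- .
\end{equation}
For the cubic equation these are the pulses which, to leading order in $L$, produce
solitons only. Their energy and momentum densities are, to the same order,
\begin{equation}\label{ep}
\begin{split}
 e(r|R)&=\tfrac12\rho(u-u_R)^2+W(\rho,\rho_R),\\
 p(r|R)&=(\rho-\rho_R)(u-u_R).
\end{split}
\end{equation}

A \emph{rule} for the ``$+$'' train of solitons consists of two functions.

(i) An action density $K(r;q)\doteq(q-r_+)^{1/2}$, which is zero for $q<r_+$. It may
depend on $R_-$ but not on $R_+$.

(ii) A relative velocity $w(q,R)$, such that $|w|<c_R$ for $q<R_+$ and
$c_R-w\doteq R_+-q$.

The levels $q_n<R_+$ are found from Eq.~(\ref{bs}), and $V_n=u_R+w(q_n,R)$. As for a
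potential well, $R_+$ enters the quantization condition only as the upper bound for the
levels. The ``$-$'' train is described by a second pair of functions, which has the same
properties after the reflection $x\to-x$, $r_\pm\to-r_\mp$. The rule of
Refs.~\cite{jlm,kku} has this form, and so has the EGS rule on simple waves. Shifts such
as $n\to n+1/2$ do not matter at leading order in $L$.

The interval $dq$ contains $dq\int K_q\,dx/2\pi$ levels. The momentum and energy of the
``$+$'' train are therefore the integrals over $x$ of
\begin{equation}\label{pplus}
 p^+=\frac1{2\pi}\int_{r_+}^{R_+}\!PK_q\,dq,\qquad
 e^+=\frac1{2\pi}\int_{r_+}^{R_+}\!\eps K_q\,dq,
\end{equation}
where $P$ and $\eps$ are taken at $\rho_R$ and $w(q,R)$. The reflected formulas give
$p^-$ (with a minus sign) and $e^-$. A pulse may have a long plateau at any value $r$. So
the totals agree with those of every pulse on every background if and only if
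\begin{equation}\label{cons}
 p^++p^-=p,\qquad e^++e^-=e
\end{equation}
for all pairs $r,R$ obeying (\ref{dip}). This is the meaning of \emph{conservative} in (A).

For non-integer powers $f$ is not smooth at zero, and for some $f$ slow solitons are
unstable. In such cases we restrict $w$ to the range of stable solitons with $w>0$
adjoining $w=c$. All the proofs then apply on any rectangle for which the solutions of
Eq.~(\ref{ode}) below stay in this range. This includes all sufficiently small
rectangles.

\section{Construction of the conservative rule}\label{sec:con}

We need two classical facts about the Abel equation
\begin{equation}\label{gen}
 \int_a^sG(s,q)\varphi(q)\,dq=F(s),\qquad G\doteq(s-q)^{\pm1/2}.
\end{equation}
First, it has at most one integrable solution, and the same is true when the lower limit
is the variable one. Second, if $G\doteq(s-q)^{1/2}$ and $F\doteq(s-a)^2$, it has a
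solution $\varphi\doteq(q-a)^{1/2}$ which depends smoothly on parameters.

To see this, differentiate once if the exponent is $+1/2$. Then multiply by
$(z-s)^{-1/2}$, integrate over $a<s<z$, and differentiate in $z$. These steps are
reversible and lead to a Volterra equation of the second kind with a smooth kernel. In the
second statement its free term is $\doteq(z-a)^{1/2}$, and the smooth resolvent preserves
this form.

We also recall that $(\eta,\omega)$ is a density-flux pair of Eqs.~(\ref{euler}) when
$\prt_\pm\omega=v_\pm\prt_\pm\eta$, where $\prt_\pm$ are the derivatives in the Riemann
invariants. A flux exists if and only if
\begin{equation}\label{L}
 \cL\eta\equiv2c\,\prt_+\prt_-\eta+(\prt_-v_+)\prt_+\eta-(\prt_+v_-)\prt_-\eta=0 .
\end{equation}
We write $\cL_r$ or $\cL_R$ according to the variable on which $\cL$ acts. The function
$p$ is a combination of $1,\rho,u,\rho u$, so $\cL_rp=0$.

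The starting observation is that $p$ is also a conserved density as a function of the
\emph{background}, with flux $H=e+u_Rp$. Indeed, Eqs.~(\ref{ep}) give
$H_{\rho_R}=u_Rp_{\rho_R}+f'(\rho_R)p_{u_R}$ and
$H_{u_R}=\rho_Rp_{\rho_R}+u_Rp_{u_R}$, that is,
\begin{equation}\label{Hp}
 \prt_\pm H=v_\pm\prt_\pm p .
\end{equation}
In the rest of this section $\prt_\pm$ and $v_\pm$ refer to $R$. We put
$H^\pm=e^\pm+u_Rp^\pm$.

\subsection{Simple wave pulse}

Suppose that a rule is conservative, and take $r_-=R_-$. The ``$-$'' train is then empty,
so $p^+=p$ and $H^+=H$. Since $K$ does not depend on $R_+$, Eq.~(\ref{Hp}) gives
\[
 \int_{r_+}^{R_+}\bigl[\prt_+(\eps+u_RP)-v_+\prt_+P\bigr]K_q\,dq=0
\]
for all $r_+<R_+$. The bracket does not depend on $r_+$, and
$K_q\doteq(q-r_+)^{-1/2}$. By uniqueness for Eq.~(\ref{gen}),
\begin{equation}\label{sol}
 \prt_+(\eps+u_RP)=v_+\prt_+P .
\end{equation}
Along the line $R_-=\mathrm{const}$ we have $du=c\,d\rho/\rho$, so Eq.~(\ref{sol}) reads
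$d\eps=c\rho\,d\theta$. By Eq.~(\ref{first}) it is equivalent to
\begin{equation}\label{ode}
 \frac{d\theta}{d\rho}=\frac{(c+w)M}{\rho^2},\qquad \theta(\rho_q)=0,
\end{equation}
where $\rho_q$ is the density of the state $(q,R_-)$. The velocity $w(q,R)$ is the value
of $w$ at $\rho=\rho_R$.

This problem has exactly one solution of the form (ii). Indeed, by Eq.~(\ref{orders}) and
stability, $Y=\theta^{2/3}$ is a smooth coordinate on $-c<w\le c$. In this coordinate the
right-hand side of Eq.~(\ref{ode}) is smooth and positive, including at $Y=0$. So the
solution is unique and $Y\doteq R_+-q$. Near $w=-c$ the right-hand side is
$O(2\pi-\theta)$, so the solution cannot reach $w=-c$ at a finite $\rho$.

Equation~(\ref{sol}) is the simple-wave reduction of the Hamilton equations for a soliton
with energy $\eps+uP$. It is thus the known adiabatic law~\cite{ik,bmr}, which here
follows from the conservation laws alone.

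\subsection{General pulse}

We continue with a conservative rule. Equations~(\ref{sol}) and (\ref{pplus}) give
$\prt_+H^+=v_+\prt_+p^+$ for every $r$. By reflection, $\prt_-H^-=v_-\prt_-p^-$.
Subtracting this from Eq.~(\ref{Hp}) gives $\prt_-H^+=v_-\prt_-p^+$. Hence $p^+$ is a
conserved density in the variable $R$, and it solves the Goursat problem
\begin{equation}\label{goursat}
 \cL_Rp^+=0,\qquad p^+\big|_{R_+=r_+}=0,\qquad p^+\big|_{R_-=r_-}=p .
\end{equation}
This problem has a unique smooth solution on $\cR$, which depends smoothly on the corner
$r$~\cite{ch}. (Such one-sided densities are a familiar tool for hyperbolic conservation
laws~\cite{pt}.) Integration by parts in Eq.~(\ref{pplus}) now gives
\begin{equation}\label{abel}
 \int_{r_+}^{R_+}G(q,R)\,K(r;q)\,dq=2\pi\,p^+(r|R),
\end{equation}
where $G=-\prt P/\prt q\doteq(R_+-q)^{1/2}$. At fixed $r$ and $R_-$ this is an Abel
equation in $R_+$. It determines $K$, which proves the uniqueness in (A).

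For existence, define $w$ by Eq.~(\ref{ode}) and $p^+$ by Eq.~(\ref{goursat}). Then
$p^-=p-p^+$ solves the reflected problem. On the line $R_+=r_+$, Eq.~(\ref{L}) is a
homogeneous linear ordinary differential equation for $\prt_+p^+$. The initial value at
$R=r$ is $\prt_+p=0$, so $\prt_+p^+$ vanishes on this line. After one differentiation of
Eq.~(\ref{L}), the same argument shows that $\prt_+^2p^+$ keeps the sign of its initial
value $2\rho/c$. Therefore
\begin{equation}\label{double}
 p^+\doteq(R_+-r_+)^2,\qquad -p^-\doteq(r_--R_-)^2 .
\end{equation}
So Eq.~(\ref{abel}) has a solution $K\doteq(q-r_+)^{1/2}$, independent of $R_+$. The
``$-$'' train is treated in the same way, and the momentum condition (\ref{cons}) holds
by construction.

It remains to check the energy. The function $H^+$ computed from Eqs.~(\ref{pplus})
vanishes at $R_+=r_+$, and $\prt_+H^+=v_+\prt_+p^+$ by Eq.~(\ref{sol}). The flux of $p^+$
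that vanishes at $R=r$ has the same two properties, because $\prt_-p^+=0$ on the line
$R_+=r_+$. Hence the two coincide. The same holds for $H^-$. Thus $H^++H^-$ is the flux
of $p$ that vanishes at $R=r$, which is $H$. This completes the proof of (A).

The inequality $K_q>0$ was not assumed. It is what makes the density of solitons positive
and the levels ordered. Since $K\doteq(q-r_+)^{1/2}$, it holds whenever $R_+-\min r_+$ is
below a positive bound depending only on $f$ and $\cR$. For the cubic and quintic
equations we shall prove it at any depth.

\section{Poincar\'e-Cartan invariant and the action of one soliton}

\subsection{Invariance of the action}

The function $p^+$ was constructed as a conserved density in $R$. We now show that it is
also one in $r$. The operators $\cL_r$ and $\cL_R$ commute, so $X=\cL_rp^+$ satisfies
$\cL_RX=0$. The operator $\cL_r$ contains at most one derivative in each invariant. By
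Eq.~(\ref{double}), $X=0$ on the line $R_+=r_+$. Since $X=-\cL_rp^-$, it also vanishes on
the line $R_-=r_-$. Uniqueness for the Goursat problem gives $X\equiv0$.

Apply $\cL_r$ to Eq.~(\ref{abel}). No boundary term appears, because $K=0$ at $q=r_+$,
and $\cL_rK=O((q-r_+)^{-1/2})$ is integrable. Uniqueness for Eq.~(\ref{gen}) then yields
\begin{equation}
 \cL_rK=0\qquad(r_+<q).
\end{equation}
From now on $\prt_\pm$ and $v_\pm$ refer to $r$. Define, at fixed $r_-$,
\begin{equation}
 \Omega=v_+K+\int_{r_+}^{q}K\,\prt_+v_+\,dr_+ .
\end{equation}
Then $\prt_+\Omega=v_+\prt_+K$. The difference $\prt_-\Omega-v_-\prt_-K$ has zero
derivative in $r_+$ and vanishes at $r_+=q$. So $\Omega$ is the flux of $K$, and
\begin{equation}\label{KO}
 K_t+\Omega_x=0
\end{equation}
in the region $r_+<q$ for each smooth solution of Eqs.~(\ref{euler}) obeying (\ref{dip}).

There is no source at the turning points. To see this, multiply $K$ and $\Omega$ by a
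smooth cutoff $j((q-r_+)/\delta)$, where $j=0$ near the origin and $j=1$ beyond $1$. The
right-hand side of Eq.~(\ref{KO}) becomes $-\delta^{-1}j'(\Omega-v_+K)\prt_xr_+$. This is
$O(\delta^{1/2})$, because $\Omega-v_+K=O((q-r_+)^{3/2})$.

Thus $K\,dx-\Omega\,dt$ is a closed form, and $\int K\,dx$ does not depend on time. This
proves (B). The form replaces $k\,dx-\omega\,dt$ of Ref.~\cite{k23}. No compatibility
condition arises, because $\Omega$ is not required to be the frequency of a linear wave.

\subsection{Action of one soliton}

Follow the solution of Eq.~(\ref{ode}) with label $q$ along the simple wave $r_-=R_-$.
Put $\Phi=(P+wM)/\rho$. For $w>0$ this is the phase deficit $\int(u-\upsilon)dx$ of the
soliton. Equation~(\ref{ode}) can be written as $dP=M\,du+\Phi\,d\rho$. We claim that,
for every level $q'>q$,
\begin{equation}\label{quantum}
 I(q')\equiv\int_{r_+=q}^{r_+=q'}\bigl[K_\rho(r;q')\,dM+K_u(r;q')\,d\Phi\bigr]=-2\pi .
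\end{equation}

Multiply $I(q')$ by $G(q',R)/2\pi$, integrate over $q<q'<R_+$, and change the order of
integration. By Eq.~(\ref{abel}), the inner integrals are $p^+_\rho$ and $p^+_u$. By
Eq.~(\ref{double}), on the simple wave they equal $p_\rho=u-u_R$ and $p_u=\rho-\rho_R$.
The result is
\[
 \int[(u-u_R)dM+(\rho-\rho_R)d\Phi]=-\!\int(M\,du+\Phi\,d\rho),
\]
which equals $-P(q,R)$. The constant $I=-2\pi$ gives the same result for all $R_+$.
Uniqueness for Eq.~(\ref{gen}) proves Eq.~(\ref{quantum}), which is (C).

In the adiabatic approximation this identity has a simple meaning. The integrals of
$\rho$ and $u$ are conserved, so a soliton whose deficits grow by $dM$ and $d\Phi$ leaves
these amounts in the smooth flow. This changes the action of the flow by
$K_\rho dM+K_ud\Phi$, and by (B) the change is then preserved. A soliton born at the
level $q$ thus removes $2\pi$ from the action at each higher level, and nothing at lower
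levels. The rule therefore counts solitons exactly if they are emitted one at a time. The
overlap of solitons in a dispersive shock is not included in this interpretation.

\section{Power nonlinearities}\label{sec:ex}

Let $f=\rho^{\ga-1}/(\ga-1)$ with $\ga>1$. Then $c=\rho^\sigma$ with $\sigma=(\ga-1)/2$.
By scaling, $\eps=\rho c\,g(m)$ and $\theta=\theta(m)$, where $m=w/c$. Put
$b=(\ga+1)/2$. Equation~(\ref{first}) gives $dg=m\,d\theta$ and $(c^2-w^2)M=b\eps$. With
$s=\ln(\rho/\rho_q)$, and a prime denoting $d/ds$, Eq.~(\ref{ode}) becomes
\begin{equation}\label{mode}
 \theta'=\frac{bg}{1-m},\quad m'=-\frac{b(1+m)}{2\Lambda},\quad
 \Lambda=\frac{d\ln g}{d\ln(1-m^2)},
\end{equation}
with $m(0)=1$. Stability means $\Lambda>0$.

\subsection{Kerr nonlinearity}

For $\ga=2$ we have $\eps=\frac43(c^2-w^2)^{3/2}$, so $\Lambda=3/2$. The rule of
Refs.~\cite{jlm,kku} is
\begin{equation}\label{kerr}
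 K=2\sqrt{(q-r_+)(q-r_-)},\qquad w=q-u_R/2 .
\end{equation}
To check Eqs.~(\ref{cons}), take $u_R=0$, so that $G=4\sqrt{\rho_R-q^2}$. Let
$Q(z)=\sqrt{(z-u/2)^2-\rho}$, with $Q\sim z$ at infinity. The functions
$(z^2-\rho_R)^{3/2}Q'(z)$ and $(z^2-\rho_R)^{1/2}Q(z)$ are analytic outside the intervals
$[R_-,r_-]$ and $[r_+,R_+]$. Their coefficients of $1/z$ at infinity are $3e/4$ and
$-p/4$. Contracting a large circle onto the two intervals gives Eqs.~(\ref{cons}).

By uniqueness, Eq.~(\ref{kerr}) is the conservative rule. So the quasiclassical
Zakharov-Shabat spectrum is fixed by two conservation laws.

\subsection{Quintic nonlinearity}

The case $\ga=3$ is the numerical example of Ref.~\cite{k23}. Here
$r_\pm=(u\pm\rho)/2$ and $p=(R_+-r_+)^2-(R_--r_-)^2$. The coefficients $\prt_\mp v_\pm$
in Eq.~(\ref{L}) vanish, so $p^+=(R_+-r_+)^2$.

At $\rho=1$ we have $A=\varrho(\varrho+2)/3$, and Eq.~(\ref{av}) gives
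\[
 g=\tfrac{\sqrt3}{2}(1-m^2)\operatorname{artanh}z,\qquad
 z=\tfrac{\sqrt3}{2}\sqrt{1-m^2}.
\]
Hence $\Lambda=1+\zeta/2>0$, where $\zeta=z/[(1-z^2)\operatorname{artanh}z]$. The
velocity $V=u_R+c_Rm$ of the soliton with label $q$ is given by
\begin{equation}
 \ln\frac{R_+-R_-}{q-R_-}=\int_m^1\frac{2+\zeta}{2(1+m)}\,dm .
\end{equation}
Now differentiate the first Eq.~(\ref{pplus}) twice in $R_+$, using
$P=\rho_R\theta(s)$. We find that $K_q=D(\tau)$, where
$\tau=\ln[(q-R_-)/(r_+-R_-)]$ and
\begin{equation}\label{conv}
 \int_0^Th(T-\tau)D(\tau)\,d\tau=4\pi\qquad(T>0).
\end{equation}
By Eqs.~(\ref{mode}), the kernel is
\[
 h(s)=e^{-s}(\theta'+\theta'')=\frac{2e^{-s}g\,(1+m)\,\zeta}{(1-m)^2(2+\zeta)}>0 .
\]
One function of one variable thus describes all dips (\ref{dip}).

We show that $h$ decreases. Put $C=(1+z^2)/(1-z^2)=(7-3m^2)/(1+3m^2)$. Using
$d\ln\zeta/d\ln z=C-\zeta$ and Eqs.~(\ref{mode}), we get
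\begin{equation}\label{hder}
 (1-m)\frac{h'}{h}=3m-1-\frac{2(3+m)}{2+\zeta}+\frac{4m(C-\zeta)}{(2+\zeta)^2}.
\end{equation}
The inequalities $z\le\operatorname{artanh}z\le z/(1-z^2)$ give
$1\le\zeta\le4/(1+3m^2)\le C$. So the right-hand side is negative for $m\le0$. For
$0<m<1$ we have
\[
 \frac2{2+\zeta}\ge\frac{1+3m^2}{3(1+m^2)}\ge\frac{2m}3,
\]
and the last term in Eq.~(\ref{hder}) is at most
\[
 \frac{4m(C-1)}9=\frac{8m(1-m^2)}{3(1+3m^2)}\le\frac45(1-m^2).
\]
The right-hand side of Eq.~(\ref{hder}) is then at most $-\frac15+m-\frac{22}{15}m^2$,
which is negative for all $m$.

Positivity of $D$ now follows as usual for decreasing kernels~\cite{gls}. We have $D>0$
near $\tau=0$. If $T_0$ were its first zero, Eq.~(\ref{conv}) would give, for $T<T_0$,
\[
 \int_0^T\![h(T-\tau)-h(T_0-\tau)]D\,d\tau=\int_T^{T_0}\!h(T_0-\tau)D\,d\tau .
\]
As $T\to T_0$, the left side is at least a positive multiple of $T_0-T$. The right side is
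$O((T_0-T)^{3/2})$, because $h\doteq s^{-1/2}$. This is impossible. So the density of
solitons is positive for dips of any depth short of vacuum.

\subsection{Weak pulses for arbitrary $\ga$}

On a simple wave, scaling gives $K=c\,\kappa(\tau)$, where $\tau=\ln(\rho_q/\rho)$ and
$\rho,c$ are the local values in the pulse. With $T=\ln(\rho_R/\rho)$, Eq.~(\ref{abel})
reads
\begin{equation}\label{convg}
 \frac1{2\pi}\int_0^T\!\kappa(\tau)\theta'(T-\tau)\,d\tau
 =\frac{(1-e^{-T})(e^{\sigma T}-1)}{\sigma}.
\end{equation}
We compare it with the EGS rule. For Eq.~(\ref{nls}) that rule is~\cite{hoefer,k23}
\begin{equation}\label{egs}
 k=2c\sqrt{m_0^2(-\tau)-1},\qquad w=c_R\,m_0(s),
\end{equation}
where $m_0(0)=1$ and $m_0$ solves the second Eq.~(\ref{mode}) with $\Lambda$ replaced by
\[
 \Lambda_0=\frac{b(1+2m)}{3-\ga+2(\ga-1)m}.
\]

Put $\beta=\ga-2$ and $\nu=\beta/(\ga+1)$. At $\rho=1$, let $\eta=1-\varrho$ and
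$\xi=(1-\nu)(1-A)$. Taylor expansion gives
\begin{align*}
 2W/\eta^2&=1-\tfrac13\beta\eta+\tfrac1{12}\beta(\beta-1)\eta^2+\dots,\\
 \xi&=\eta-\tfrac14\beta\eta^2+\tfrac1{20}\beta(\beta-1)\eta^3+\dots,\\
 (2W/\eta)\,d\eta&=\bigl[\xi+\tfrac5{12}\beta\xi^2
 +\tfrac7{120}\beta(3\beta+2)\xi^3+\dots\bigr]d\xi .
\end{align*}
With $t=1-m^2$, Eq.~(\ref{av}) then yields
\begin{align*}
 g&=\tfrac43(1-\nu)^2t^{3/2}\bigl[1+\nu t+\tfrac3{25}\nu(2+7\nu)t^2+O(t^3)\bigr],\\
 \Lambda&=\tfrac32+\nu t+\tfrac1{25}\nu(12+17\nu)t^2+O(t^3).
\end{align*}
In terms of $y=1-m$ this means that
\[
 \Lambda=\Lambda_0-\mu y^2+O(y^3),\qquad \mu=\tfrac1{75}\nu(31-4\nu).
\]
With $S=s/(1-\nu)$, the second Eq.~(\ref{mode}) becomes $dy/dS=1-a_1y+a_2y^2+\dots$, so
\begin{equation}\label{y}
 y=S-\tfrac12a_1S^2+\bigl(\tfrac16a_1^2+\tfrac13a_2\bigr)S^3+O(S^4).
\end{equation}
Here $a_1=\frac12+\frac43\nu$ and $a_2=-\frac29\nu+\frac23\mu$. For $1-m_0$ the term
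$\frac23\mu$ is absent. Since $d\ln g/dS=3(1-y)/2y$ and $d\theta/dS=3g/2y$, we obtain
\[
 \frac{d\theta}{dS}=4\sqrt2(1-\nu)^2S^{1/2}e^{B_1S+B_2S^2+O(S^3)},
\]
\[
 B_1=\tfrac53\nu-\tfrac78,\qquad
 B_2=\tfrac1{192}+\tfrac{17}{108}\nu+\tfrac1{27}\nu^2-\tfrac7{18}\mu .
\]
With $Z=T/(1-\nu)$, the right-hand side of Eq.~(\ref{convg}) is
$(1-\nu)^2Z^2\exp[C_1Z+C_2Z^2+O(Z^3)]$, where
\[
 C_1=\nu-\tfrac14,\qquad C_2=\tfrac1{96}(5-4\nu+8\nu^2).
\]
Term-by-term integration in Eq.~(\ref{convg}) gives
$\kappa(T)=\sqrt{8Z}\exp[\kappa_1Z+\kappa_2Z^2+O(Z^3)]$, with
\begin{gather*}
 \kappa_1+B_1=2C_1,\\
 \tfrac{15}4(\kappa_2+B_2)+\tfrac34(\kappa_1^2+B_1^2)=12C_2+\tfrac32C_1^2 .
\end{gather*}
The solution is
\[
 \kappa_1=\tfrac38+\tfrac13\nu,\qquad
 \kappa_2=\tfrac1{192}+\tfrac{17}{108}\nu+\tfrac1{27}\nu^2+\tfrac19\mu .
\]
Equations~(\ref{egs}) and (\ref{y}) give the same expansion for $k/c$, except that the
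term $\mu/9$ is absent. We arrive at
\begin{equation}\label{compare}
 \frac Kk=1+\chi\tau^2+O(\tau^3),\qquad
 \frac{1-m}{1-m_0}=1+2\chi s^2+O(s^3),
\end{equation}
where
\begin{equation}\label{chi}
 \chi=\frac{\mu}{9(1-\nu)^2}=\frac{(\ga-2)(9\ga+13)}{2025}.
\end{equation}
So the conservative rule agrees with the EGS rule in the KdV approximation and in the
first correction to it. At the next order they differ for every $\ga\ne2$.

\section{Connection with earlier rules and with complete integrability}\label{sec:int}

A rule that fails Eqs.~(\ref{cons}) might still be correct, if radiation made up the
difference. We show that this cannot happen for the earlier rules. Take $\rho_R=c_R=1$ and
$u_R=0$, and let $\psi_L$ be smooth solutions of Eq.~(\ref{nls}) with initial data
$r(x/L)$.

We say that these solutions \emph{realize} a velocity distribution $d\mathcal N$ if two
conditions hold. First, for each large $L$ and along some sequence of times, $\psi_L$
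converges in $H^1_{\rm loc}$, up to phases, to solitons with velocities $V_n$ around
finitely many centers whose mutual distances tend to infinity. Second,
$L^{-1}\sum_n\varphi(V_n)\to\int\varphi\,d\mathcal N$ as $L\to\infty$, for continuous
$\varphi$ with compact support in $(-1,1)$. The realization is \emph{complete} if also
$\inf_{x,t}|\psi_L|>0$ and, along the same times, $\rho\to1$ uniformly far from the
centers.

The energy is conserved and its density is nonnegative. Hence
$\sum\eps_n\le L\int e\,dx+O(1/L)$, and any realization requires
\begin{equation}\label{ineq1}
 \int\eps\,d\mathcal N\le\int e\,dx ,
\end{equation}
where $e$ is evaluated on the unscaled profile $r(x)$.

In a complete realization the momentum $\int(\rho-1)u\,dx$ is conserved too. Where
$|\rho-1|\le\delta$, its density is at most $1+O(\delta)$ times the energy density. So in
the limit the radiation contributes a nonpositive amount to momentum minus energy. The
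same is true of solitons with $V_n<0$, whose momentum integral is negative. For $V_n>0$
the difference $P-\eps$ is positive and bounded, and it is $o(\eps)$ as $V_n\to1$. By the
energy bound, solitons whose velocities tend to $1$ as $L\to\infty$ therefore contribute
$o(L)$. If $d\mathcal N$ is supported on positive velocities bounded away from zero, we
conclude that
\begin{equation}\label{ineq2}
 \int(P-\eps)\,d\mathcal N\ge\int(p-e)\,dx .
\end{equation}
For weak simple waves the conservative rule turns both inequalities into equalities.

Consider first the rule of Ref.~\cite{k23} for $\ga=3$,
\[
 k=\sqrt{(q-u)^2-3c^2},\qquad V=\tfrac12\bigl(\sqrt{1+(1+q)^2}-1\bigr),
\]
and a dip of small depth $\delta$ with $u=0$. The rule predicts of order $L\delta^{1/2}$
levels close to $q=\sqrt3$. Their velocities are close to
$\frac12(\sqrt{5+2\sqrt3}-1)<1$, so each soliton has an energy bounded away from zero. The
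pulse has energy $O(L\delta^2)$, and inequality (\ref{ineq1}) fails. This is the price of
the truncation, which was designed for $k\gg c$. The conservative rule has no such
restriction.

Now take the EGS rule (\ref{egs}), which involves no truncation. By
Eqs.~(\ref{compare}), its density of levels differs from the conservative one by the
factor $1-5\chi\tau^2$, to the order considered. The quantities $\eps\doteq y^{3/2}$ and
$P-\eps\doteq y^{5/2}$ differ by the factors $1-3\chi s^2$ and $1-5\chi s^2$, where
$s=T-\tau$. On $0<\tau<T$, the means of $\tau^2$ and $s^2$ with the weight
$\tau^{-1/2}s^{3/2}$ are $T^2/16$ and $35T^2/48$. With the weight $\tau^{-1/2}s^{5/2}$
they are $3T^2/80$ and $63T^2/80$. The EGS rule therefore predicts
\begin{equation}\label{defect}
\begin{split}
 e^+&=e\,\bigl[1-\tfrac52\chi T^2+O(T^3)\bigr],\\
 p^+-e^+&=(p-e)\bigl[1-\tfrac{33}8\chi T^2+O(T^3)\bigr].
\end{split}
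\end{equation}
Here $p-e>0$, since it is an integral of $P-\eps$ for the conservative rule.

For $1<\ga<2$ we have $\chi<0$, and inequality (\ref{ineq1}) fails. For $\ga>2$ we have
$\chi>0$, and inequality (\ref{ineq2}) fails. Thus, \emph{for every sufficiently weak
simple-wave dip, the EGS distribution cannot be realized if $1<\ga<2$, and cannot be
completely realized if $\ga>2$.}

Finally, modulation theory gives a separate prediction for the total number of solitons
from a simple wave. It is $\int k\,dx/2\pi$, taken at $q=R_+$~\cite{egs,cbk}. By (A), the
energy and momentum force the value $\int K\,dx/2\pi$ instead. Equations~(\ref{compare})
and (\ref{kerr}) lead to the following conclusion. \emph{For a power nonlinearity, a rule
of the form (i), (ii) that reproduces the energy, the momentum and this number exists if
and only if $\ga=2$.}

So, if the modulation count is correct and the decay into solitons is complete, the true
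distribution for $\ga\neq2$ is not exactly of the Bohr-Sommerfeld form. This applies to
the conservative rule as well. The mismatch in the count is $\chi T^2$ at leading order,
and the coefficient is small: $\chi=8/405$ for the quintic equation.

\section{Conclusion}

Conservation of energy and momentum on all backgrounds determines both functions in the
Bohr-Sommerfeld rule for two-variable pulses. The resulting action is an exact invariant
of the dispersionless flow. This removes the large-$k$ truncation and the analytic
continuation from the theory of Ref.~\cite{k23}. The proofs of (A)--(C) use only
Eqs.~(\ref{orders}) and (\ref{first}) and stability. They therefore apply, at least on
small rectangles, to any dispersive extension of Eqs.~(\ref{euler}) whose solitons have
these properties.

Two questions remain open. One is whether $K_q>0$ at large depth for nonlinearities other
than the cubic and quintic ones. The other is to find the actual semiclassical limit of
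Eq.~(\ref{nls}) at the order where the three requirements of Sec.~\ref{sec:int} become
incompatible.

\begin{thebibliography}{99}

\bibitem{karpman} V.~I.~Karpman, Phys. Lett. A {\bf 25}, 708 (1967).

\bibitem{jlm} S.~Jin, C.~D.~Levermore, and D.~W.~McLaughlin, Comm. Pure Appl. Math.
{\bf 52}, 613 (1999).

\bibitem{kku} A.~M.~Kamchatnov, R.~A.~Kraenkel, and B.~A.~Umarov, Phys. Rev. E {\bf 66},
036609 (2002).

\bibitem{egs} G.~A.~El, R.~H.~J.~Grimshaw, and N.~F.~Smyth, Physica D {\bf 237}, 2423
(2008).

\bibitem{el} G.~A.~El, Chaos {\bf 15}, 037103 (2005).

\bibitem{maiden} M.~D.~Maiden, N.~A.~Franco, E.~G.~Webb, G.~A.~El, and M.~A.~Hoefer,
J. Fluid Mech. {\bf 883}, A10 (2020).

\bibitem{k23} A.~M.~Kamchatnov, \emph{Asymptotic theory of not completely integrable
soliton equations}, arXiv:2305.12346 (2023).

\bibitem{k25} A.~M.~Kamchatnov, \emph{Asymptotic integrability and its consequences},
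arXiv:2501.15143 (2025).

\bibitem{kp} V.~V.~Konotop and L.~Pitaevskii, Phys. Rev. Lett. {\bf 93}, 240403 (2004).

\bibitem{ik} S.~K.~Ivanov and A.~M.~Kamchatnov, \emph{Motion of dark solitons in a
non-uniform flow of Bose-Einstein condensate}, arXiv:2208.12283 (2022).

\bibitem{bmr} S.~Benzoni-Gavage, C.~Mietka, and L.~M.~Rodrigues, \emph{Modulated equations
of Hamiltonian PDEs and dispersive shocks}, arXiv:1911.10067 (2019).

\bibitem{congy} T.~Congy, G.~El, S.~Gavrilyuk, M.~Hoefer, and K.-M.~Shyue, \emph{Solitary
wave-mean flow interaction in strongly nonlinear dispersive shallow water waves},
arXiv:2505.03252 (2025).

\bibitem{karpman-book} V.~I.~Karpman, \emph{Non-Linear Waves in Dispersive Media}
(Pergamon, Oxford, 1975).

\bibitem{barashenkov} I.~V.~Barashenkov, Phys. Rev. Lett. {\bf 77}, 1193 (1996).

\bibitem{lin} Z.~Lin, Adv. Differential Equations {\bf 7}, 897 (2002).

\bibitem{ch} R.~Courant and D.~Hilbert, \emph{Methods of Mathematical Physics}, Vol.~II,
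Chap.~V (Interscience, New York, 1962).

\bibitem{pt} B.~Perthame and A.~E.~Tzavaras, Arch. Ration. Mech. Anal. {\bf 155}, 1 (2000).

\bibitem{gls} G.~Gripenberg, S.-O.~Londen, and O.~Staffans, \emph{Volterra Integral and
Functional Equations}, Chap.~5 (Cambridge University Press, Cambridge, 1990).

\bibitem{hoefer} M.~A.~Hoefer, J. Nonlinear Sci. {\bf 24}, 525 (2014).

\bibitem{cbk} L.~F.~Calazans de Brito and A.~M.~Kamchatnov, Phys. Rev. E {\bf 104}, 054203
(2021).

\end{thebibliography}
\end{document}
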